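\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rel}[1]{\|#1\|_{\mathrm{rel}}}

\begin{document}
\title[Inertial manifolds for the 2D hyperviscous NSE]{The threshold for normally hyperbolic inertial manifolds of the two-dimensional hyperviscous Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equations
\[
\partial_t u+\nu(-\Delta)^{\beta}u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0,\qquad\text{on }\mathbb T^2 .
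\]
For every $\beta\ge\frac54$ and every square integrable force, we prove that a prepared form of these equations has a normally hyperbolic inertial manifold. Existence was previously known for $\beta>\frac{17}{12}$. The exponent $\frac54$ is sharp. For every $1\le\beta<\frac54$, and so for the Navier-Stokes equations themselves, we construct a smooth steady force for which no preparation has a normally hyperbolic inertial manifold that is a graph over the lowest Fourier modes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

An inertial manifold (IM) is a finite-dimensional invariant Lipschitz graph that attracts all solutions of a dissipative equation exponentially. It reduces the long-time dynamics to a system of ODEs. Whether the Navier-Stokes equations (NSE) have one has been asked since the notion was introduced in \cite{FST}. A way to measure the difficulty is to ask how much dissipation is needed in the hyperviscous Navier-Stokes equations (HNSE)
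\begin{equation}\label{HNSE}
\partial_t u+\nu(-\Delta)^{\beta}u+(u\cdot\nabla)u+\nabla p=f,\quad \nabla\cdot u=0,\quad\text{on }\mathbb T^2=[0,2\pi]^2 .
\end{equation}
Here $\nu>0$ and $\beta\ge1$, and $\beta=1$ gives the NSE.

Gal and Guo \cite{GG} obtained IMs for $\beta\ge\frac32$. Guo \cite{Guo} reached $\beta>\frac{17}{12}$, for $f\in H^{1/6}$, and this is the best earlier result that we know. His proof uses annuli $\big||n|^2-\lambda\big|\le\lambda^s$, with $s>3-2\beta$, whose lattice points are far apart. Guo and Ilyin \cite{GI} showed that $s=\frac14$ is the limit for such annuli, so this approach cannot pass $\beta=\frac{11}{8}$.

We prove existence for all $\beta\ge\frac54$ and $f\in L^2$, and we show that normally hyperbolic IMs can fail to exist for each smaller $\beta$. For existence, we give up the requirement that an annulus contain no close pair of lattice points. We only bound from below the \emph{product} of the distances of two lattice points to a circle. This suffices for $\beta>\frac54$. At $\beta=\frac54$ we also need a normal form that exploits the skew symmetry of transport. For nonexistence, we study the linearization at a smooth shear flow that is not analytic. Below $\frac54$, transport amplifies the tiny Fourier tail of the profile so strongly that the eigenvalues cannot be counted in the way an IM requires.

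\subsection{The literature}

The classical construction of IMs rests on a spectral gap condition \cite{FST,Temam}. We use its Lyapunov-Perron version in weighted $L^2$ spaces, following \cite{Mik,Zelik}. The use of the geometry of lattice points in place of a gap goes back to the spatial averaging method of Mallet-Paret and Sell \cite{MS}; see \cite{Kos,GG,KLSZ,Guo} for fluid models. The truncation of individual Fourier coefficients is due to Kostianko \cite{Kos}. Nonlocal changes of variables that weaken an advection term were used in one dimension by Kostianko and Zelik \cite{KZ1}. Our normal form is also close to the gauge transform in the spectral theory of periodic operators \cite{PS}.

Counting eigenvalues at equilibria is an established way to exclude IMs. It has been applied to reaction-diffusion equations and to abstract parabolic equations \cite{MSS,Rom,EKZ}, and a different counterexample for advective systems is given in \cite{KZ2}. We know of no earlier counterexample for \eqref{HNSE}. The spectral instability behind ours is the one studied by Davies \cite{Davies} and Hager \cite{Hager}. We analyze it by a Grushin problem \cite{SZ} and the weight method of Combes and Thomas \cite{CT}.

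Two claims concerning $\beta=1$ call for comment. The approach by the Kwak transform is known to be incomplete \cite{KZ3}. The preprint \cite{LS} asserts an IM by the spectral gap theorem, on the ground that a truncated nonlinearity is Lipschitz from $L^2$ to $L^2$. That bound fails when the steady state $v$ used there is nonzero. On a single mode $h$ of frequency $n$ and small amplitude the truncation is inactive, while $(v\cdot\nabla)h$ is in general of size $|n|\|h\|$.

\section{The main results}

Let $\HH$ be the space of divergence-free fields in $(L^2(\mathbb T^2))^2$ with zero mean, with norm $\|u\|^2=\sum|\hat u_j|^2$. Let $H^s$ be the corresponding Sobolev spaces and $P_\sigma$ the Leray projector. Put $A=-\Delta$, $\cA=\nu A^\beta$ and $B(u,v)=P_\sigma((u\cdot\nabla)v)$. For $f\in\HH$, equation \eqref{HNSE} reads
\[
\partial_tu+\cA u+B(u,u)=f
\]
and generates a semigroup $S(t)$ on $\HH$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $A$. Let $P_N$ project onto the first $N$ vectors of an orthonormal eigenbasis, and let $Q_N=I-P_N$.

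As usual, the equation may be modified away from its long-time dynamics. Since we also prove a negative result, we allow a wide class of modifications.

\begin{definition}\label{prep}
A semigroup $\tilde S(t)$ on $\HH$ is a \emph{preparation} of \eqref{HNSE} if:
\begin{enumerate}
\item $\tilde S(t)=S(t)$ for all $t\ge0$ on a set $\mathcal B$ which is positively invariant and absorbs bounded sets under $S(t)$;
\item for each $t>0$, the map $\tilde S(t):\HH\to H^{1/2}$ is Lipschitz on bounded sets.
\end{enumerate}
\end{definition}

By parabolic smoothing, (2) holds whenever the modified nonlinearity is globally Lipschitz from $\HH$ to $H^{-1}$, as it is in \cite{GG,Guo}. The semigroup $S(t)$ is itself a preparation.

\begin{definition}\label{IM}
Let $N\ge0$ and let $\Phi:P_N\HH\to Q_N\HH$ be Lipschitz. Its graph $\cM$ is a \emph{normally hyperbolic inertial manifold} for $\tilde S(t)$ if $\tilde S(t)\cM=\cM$ for $t\ge0$, and there are $C>0$ and $0<\alpha'<\alpha$ such that:
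\begin{enumerate}[(a)]
\item for each $u_0\in\HH$ there is $v_0\in\cM$ with
\[
\|\tilde S(t)u_0-\tilde S(t)v_0\|\le Ce^{-\alpha t}\dist(u_0,\cM)\quad\text{for all }t\ge0;
\]
\item $\|u-v\|\le Ce^{\alpha't}\|\tilde S(t)u-\tilde S(t)v\|$ for all $u,v\in\cM$ and $t\ge0$.
\end{enumerate}
\end{definition}

Such a manifold is an IM in the sense of \cite[Definition 2.1]{Guo}. The extra requirement is that attraction to $\cM$ be faster than contraction within $\cM$. This is the Lipschitz form of the absolute normal hyperbolicity which the spectral gap and strong cone constructions provide; see \cite{Zelik}.

\begin{theorem}\label{thmA}
Let $\beta\ge\frac54$, $\nu>0$ and $f\in\HH$. Then \eqref{HNSE} has a preparation with a normally hyperbolic inertial manifold.
\end{theorem}

\begin{theorem}\label{thmB}
Let $1\le\beta<\frac54$ and $\nu>0$. There is a force $f\in\HH\cap C^\infty$ such that no preparation of \eqref{HNSE} has a normally hyperbolic inertial manifold in the sense of Definition \ref{IM}, for any $N\ge0$ and any choice of eigenbasis.
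\end{theorem}

\begin{remark}
For $\beta>\frac54$ the prepared equation is \eqref{prepared} below, which has the same form as in \cite{Guo}. For $\beta=\frac54$ the truncation follows a bi-Lipschitz change of variables that moves finitely many modes. In both cases $\cM$ is a graph over $P_N\HH$ in the original variables.
\end{remark}

\begin{remark}
Theorem \ref{thmB} does not exclude IMs that lack normal hyperbolicity, or that are not graphs over $P_N\HH$.
\end{remark}

We write $x\lesssim y$ for $x\le Cy$, and $x\approx y$ if also $y\lesssim x$.

\section{The proof of existence}

In this section constants may depend on $\beta$, $\nu$ and $f$, but not on the large parameter $R$.

\subsection{An abstract model}

Let $R>1$ with $R^2\notin\mathbb Z$. Let $N$ be the number of eigenvalues of $A$ below $R^2$, and put $\theta=\nu R^{2\beta}$. For $n\in\mathbb Z^2$ define
\begin{equation}\label{dn}
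D_n=\big||n|^2-R^2\big|,\qquad d_n=\big|\nu|n|^{2\beta}-\theta\big|\approx D_n\max(|n|,R)^{2\beta-2}.
\end{equation}
Let $H_\pm$ be $H^{\pm\beta}$ with the norms $\|v\|_\pm^2=\sum d_n^{\pm1}|\hat v_n|^2$. We write $\rel{\cdot}$ for the operator norm from $H_+$ to $H_-$.

\begin{lemma}\label{perron}
Let $F:\HH\to H^{-1}$ be globally Lipschitz, and suppose that
\begin{equation}\label{small}
\|F(v)-F(v')\|_-\le\eta\|v-v'\|_+\quad\text{on }H_+,\qquad \eta\le\tfrac14 .
\end{equation}
Then the semigroup of $\partial_tv+\cA v+F(v)=0$ has a normally hyperbolic IM over $P_N\HH$, and $\Phi$ has Lipschitz constant at most $2\eta$.
\end{lemma}

\begin{proof}
Let $\epsilon=\frac12\min_{n\neq0} d_n$ and $|\theta'-\theta|\le\epsilon$. Let $E_\pm(I)$ be the space $L^2(I;H_\pm)$ with the weight $e^{\theta't}$ in the norm. For $h\in E_-(\mathbb R)$, the equation $\partial_tv+\cA v=h$ has a unique solution $\mathcal Kh\in E_+(\mathbb R)$. We have $|\nu|n|^{2\beta}-\theta'|\ge d_n/2$, so the Young and Cauchy-Schwarz inequalities, applied to each mode, give
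\begin{equation}\label{K}
\|\mathcal Kh\|_{E_+}\le2\|h\|_{E_-},\qquad \sup_te^{\theta't}\|\mathcal Kh(t)\|\le\|h\|_{E_-}.
\end{equation}
Similarly $\|e^{-t\cA}p\|_{E_+(\mathbb R_-)}\le\|p\|$ for $p\in P_N\HH$, and $\|e^{-t\cA}q\|_{E_+(\mathbb R_+)}\le\|q\|$ for $q\in Q_N\HH$.

The solutions in $E_+(\mathbb R_-)$ with $P_Nv(0)=p$ are the fixed points of
\[
v\mapsto e^{-t\cA}p-\mathcal K(1_{t<0}F(v)).
\]
This map contracts by the factor $2\eta\le\frac12$. Its fixed point $v_p$ does not depend on $\theta'$, because the spaces are nested. Also $\|v_p-v_{p'}\|_{E_+}\le2\|p-p'\|$. By \eqref{K}, the map $\Phi(p)=Q_Nv_p(0)$ has Lipschitz constant at most $2\eta$, and (b) holds with $\alpha'=\theta-\epsilon$. The graph $\cM$ consists of the values at $t=0$ of the solutions in $E_+(\mathbb R_-)$, so it is invariant.

For (a) take $\theta'=\alpha=\theta+\epsilon$. Given $u_0$, put $p=P_Nu_0$ and $q=Q_Nu_0-\Phi(p)$, so that $\|q\|\le2\dist(u_0,\cM)$. Let $y$ equal $v_p$ for $t<0$, and the solution starting from $u_0$ for $t>0$. The equation
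\[
w=-1_{t>0}e^{-t\cA}q+\mathcal K\big(F(y)-F(y+w)\big)
\]
has a solution in $E_+(\mathbb R)$ by contraction, and $e^{\alpha t}\|w(t)\|\le2\|q\|$ by \eqref{K}. The jumps of $y$ and $w$ at $t=0$ cancel. Hence $y+w$ is a solution on $\mathbb R$ whose restriction to $\mathbb R_-$ lies in $E_+(\mathbb R_-)$. It lies on $\cM$ and gives (a).
\end{proof}

We will bound $\rel{\cdot}$ by Schur's test. If the matrix entry of an operator from the mode $n$ to the mode $n+j$ is always at most $c_j(d_nd_{n+j})^{1/2}$, then its norm $\rel{\cdot}$ is at most $\sum c_j$.

\subsection{Lattice points near a circle}

\begin{lemma}\label{lattice}
There are $\kappa>0$ and arbitrarily large $R$ such that, with $J=R^{1/100}$ and $K_j=\kappa R^{1/2}/|j|$, the following hold for all $n,j\in\mathbb Z^2$ with $j\ne0$:
\begin{enumerate}[(i)]
\item $D_n\ge\frac1{10}$;
\item $D_nD_{n+j}\ge\kappa R/(|j|^{5/2}\log R)$;
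\item if $|j|\le J$ and $\big||n+j|^2-|n|^2\big|\le2K_j$, then $D_n\ge R^{3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a large integer. We estimate the measure of the set of $R^2\in[X^2,2X^2]$ that must be discarded. For (i) it is at most $X^2/5$.

Suppose (i) holds and (ii) fails. Then $D_nD_{n+j}<\tau_j:=2\kappa X/(|j|^{5/2}\log X)$. By (i), this forces $|j|\lesssim X^{2/5}$ and $|n|\le2X$, and the integer $K=\big||n+j|^2-|n|^2\big|$ is at most $X^2$. Since $\max(D_n,D_{n+j})\ge K/2$, the pair $(n,j)$ excludes a set of measure at most $8\tau_j/K$ if $K\ge1$. If $K=0$ it excludes measure $2\sqrt{\tau_j}$. For given $j$ and $K$, the points $n$ lie on two lines, so there are $O(X)$ of them. The total measure is therefore
\[
\lesssim\sum_{0<|j|\lesssim X^{2/5}}X\big(\tau_j\log X+\sqrt{\tau_j}\big)\lesssim\kappa X^2+X^{9/5}.
\]

If (iii) fails, then $|n|\le2X$ and $|n\cdot j|\lesssim\kappa X^{1/2}/|j|$. Hence
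\[
|n|^2=(n\cdot j^\perp)^2/|j|^2+O(\kappa^2X|j|^{-4}).
\]
The integer $n\cdot j^\perp$ takes $O(X|j|)$ values. The measure excluded is thus
\[
\lesssim\sum_{0<|j|\le2X^{1/100}}X|j|\big(\kappa^2X|j|^{-4}+X^{3/4}\big)\lesssim\kappa^2X^2+X^{9/5}.
\]
For $\kappa$ small and $X$ large, the three sets do not cover $[X^2,2X^2]$.
\end{proof}

From now on $R$ is one of these radii. Put $\cL_uh=B(u,h)+B(h,u)$.

\begin{lemma}\label{bilinear}
For $\beta\ge\frac54$ we have
\[
\rel{\cL_u}\lesssim R^{5/2-2\beta}(\log R)^{1/2}\sum_j|j|^{5/4}|\hat u_j| .
\]
\end{lemma}

\begin{proof}
Since $\cL_uh=P_\sigma\operatorname{div}(u\otimes h+h\otimes u)$, its entry from $n$ to $m=n+j$ is at most $2|m||\hat u_j|$. If $|n|,|m|\le2R$, then \eqref{dn} and (ii) give
\[
|m|(d_nd_m)^{-1/2}\lesssim R^{5/2-2\beta}(\log R)^{1/2}|j|^{5/4}.
\]
Otherwise let $\rho=\max(|n|,|m|)>2R$. One of $d_n,d_m$ is $\gtrsim\rho^{2\beta}$, and the other is $\gtrsim R^{2\beta-2}$ by (i). So $|m|(d_nd_m)^{-1/2}\lesssim R^{2-2\beta}$. Apply Schur's test.
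\end{proof}

\subsection{Modification of the HNSE outside an absorbing set}

For a positive even sequence $a=(a_j)_{j\neq0}$ put
\[
[a]=\sum|j|^{4/3}a_j,\qquad \cC(a)=\{u\in\HH:|\hat u_j|\le a_j\text{ for all }j\}.
\]

\begin{lemma}\label{absorb}
Let $\beta\ge\frac54$ and $f\in\HH$. There is $a$ with $[a]<\infty$ such that
$\mathcal B=\{u_0:S(t)u_0\in\cC(a)\text{ for all }t\ge0\}$ absorbs bounded sets.
\end{lemma}

\begin{proof}
The identity $(B(u,u),Au)=0$ gives an absorbing ball in $H^1$, exactly as for the NSE \cite{Temam}. Suppose that $|\widehat{B(u,u)}_j|\lesssim|j|^{-s}$ for $t\ge t_0$, where $s\ge0$. Duhamel's formula for the mode $j$ then gives
\[
|\hat u_j|\lesssim|j|^{-5/2}|\hat f_j|+|j|^{-s-5/2}\qquad\text{for }t\ge t_0+1 .
\]
In the absorbing ball the assumption holds with $s=0$, so $|\hat u_j|\lesssim|j|^{-5/2}$. As $\sum_n|n|^{-5/2}|j-n|^{-5/2}\lesssim|j|^{-5/2}$, it then holds with $s=\frac32$. We may therefore take $a_j=C(|j|^{-5/2}|\hat f_j|+|j|^{-4})$. The Cauchy-Schwarz inequality gives $[a]<\infty$.
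\end{proof}

Let $W_a:\HH\to\cC(a)$ replace each $\hat u_j$ by $\hat u_j\min(1,a_j/|\hat u_j|)$. On each mode this is the nearest point projection onto a disc. Hence $W_a$ is $1$-Lipschitz in $\HH$ and in $H_+$.

\begin{proof}[Proof of Theorem \ref{thmA} for $\beta>\frac54$]
The equation
\begin{equation}\label{prepared}
\partial_tu+\cA u+B(W_au,W_au)=f
\end{equation}
agrees with \eqref{HNSE} on $\mathcal B$. The set $\cC(a)$ is convex and bounded in $L^\infty$, and
\[
B(u,u)-B(u',u')=\cL_{(u+u')/2}(u-u').
\]
So $F(u)=B(W_au,W_au)-f$ is globally Lipschitz from $\HH$ to $H^{-1}$. By Lemma \ref{bilinear}, it satisfies \eqref{small} with $\eta\lesssim R^{5/2-2\beta}(\log R)^{1/2}$. Take $R$ large and apply Lemma \ref{perron}.
\end{proof}

\subsection{A normal form at the endpoint}

Let $\beta=\frac54$. By \eqref{dn} and (i), $d_n\gtrsim R^{1/2}$. Therefore
\begin{equation}\label{bdd}
\rel{E}\lesssim R^{-1/2}\|E\|
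\end{equation}
for every bounded operator $E$ on $\HH$. Let $\Pi$ project onto the modes $|j|\le J$, and let $\Sigma$ project onto the modes $R/3\le|n|\le3R$. We use the basis $e_n=in^\perp|n|^{-1}e^{in\cdot x}$ of the complexification of $\HH$.

For $U\in\Pi\HH$ define the transport operator $Te_n=\sum_ji(\hat U_j\cdot n)e_{n+j}$. The entries of $B(U,\cdot)$ are those of $T$ multiplied by the cosine of the angle between $n$ and $n+j$. It follows that
\begin{equation}\label{LT}
\|\cL_U-T\|\lesssim\sum|j||\hat U_j| .
\end{equation}

Choose smooth cutoffs $\chi_0,\chi_1$ with values in $[0,1]$. The function $\chi_0$ is even, equals $1$ on $[-1,1]$, and is supported in $[-2,2]$. The function $\chi_1$ equals $1$ on $[\frac34,\frac32]$ and is supported in $[\frac12,2]$. For $\xi\in\mathbb R^2$ put
\[
\zeta_j(\xi)=\chi_1\Big(\frac{|\xi|}R\Big)\Big(1-\chi_0\Big(\frac{2\xi\cdot j}{K_j}\Big)\Big),\qquad
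\varphi_j(\xi)=\frac{-i(\hat U_j\cdot\xi)\,\zeta_j(\xi)}{\nu|\xi+\frac j2|^{5/2}-\nu|\xi-\frac j2|^{5/2}},
\]
and define
\[
Z_Ue_n=\sum_{0<|j|\le J}\varphi_j(n+\tfrac j2)\,e_{n+j},\qquad G_U=e^{Z_U}.
\]
The operator $Z=Z_U$ is linear in $U$, preserves real fields, is self-adjoint, and satisfies $Z=\Sigma Z\Sigma$. Since $\hat U_j\cdot j=0$, we have
\begin{equation}\label{homol}
[\cA,Z]=-T+T^{\rm res},
\end{equation}
where the entries of $T^{\rm res}$ are those of $T$ multiplied by $1-\zeta_j(n+\frac j2)$.

Write $K=|2\xi\cdot j|$. For $\xi=n+\frac j2$ this equals $\big||n+j|^2-|n|^2\big|$. On the support of $\zeta_j$, the denominator of $\varphi_j$ is $2\xi\cdot j$ times a function of size $\approx R^{1/2}$ with gradient $O(R^{-1/2})$. Hence
\begin{equation}\label{phi}
|\varphi_j|\lesssim\frac{R^{1/2}|\hat U_j|}{K+K_j}\lesssim|j||\hat U_j|,\qquad
|\nabla\varphi_j|\lesssim\frac{R^{1/2}|j||\hat U_j|}{(K+K_j)^2}.
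\end{equation}

\begin{lemma}\label{gauge}
Let $U\in\Pi\cC(a)$. Then $\|Z\|\lesssim1$. For $|s|\le1$ the norm of $e^{sZ}$ on $H_\pm$ is at most $e^{C\sqrt{\log R}}$. Moreover,
\[
\rel{G_U^{-1}(\cA+T)G_U-\cA}\lesssim R^{-1/8}e^{C\sqrt{\log R}} .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{phi}. For the second, we bound $|\varphi_j|(D_{n+j}/D_n)^{1/2}$. If $D_{n+j}\le2D_n$, it is $\lesssim|j|a_j$. Otherwise $K\ge D_{n+j}/2$, and by (ii) it is
\[
\lesssim a_jR^{1/2}(D_nD_{n+j})^{-1/2}\lesssim a_j|j|^{5/4}(\log R)^{1/2}.
\]
So $Z$ has norm $O(\sqrt{\log R})$ on $H_+$, and by duality on $H_-$.

By \eqref{homol} and an integration by parts in $s$,
\begin{equation}\label{conj}
e^{-Z}(\cA+T)e^Z-\cA=\int_0^1e^{-sZ}\big(T^{\rm res}+s[T,Z]\big)e^{sZ}\,ds .
\end{equation}
An entry of $T^{\rm res}$ is at most $|\xi|a_j$, and it vanishes outside two cases. In the first, $|\xi|\notin[\frac34R,\frac32R]$, and then $d_n,d_{n+j}\gtrsim\max(|\xi|,R)^{5/2}$. In the second, $|\xi|\le\frac32R$ and $K\le2K_j$, and then $d_n,d_{n+j}\gtrsim R^{5/4}$ by (iii). Thus $\rel{T^{\rm res}}\lesssim R^{-1/4}$.

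The commutator $[T,Z]$ is a sum over $|j|,|j'|\le J$ of operators taking $e_n$ to the following multiple of $e_{n+j+j'}$:
\[
i(\hat U_{j'}\cdot j)\varphi_j(\xi)+i(\hat U_{j'}\cdot n)\big(\varphi_j(\xi)-\varphi_j(\xi+j')\big),\qquad\xi=n+\tfrac j2 .
\]
Between $\xi$ and $\xi+j'$, the quantity $K$ changes by at most $2J^2\ll K_j$. By \eqref{phi} the multiple is
\[
\lesssim a_ja_{j'}J^2\big(1+R^{3/2}(K+K_j)^{-2}\big).
\]
If $K\ge R^{3/5}$, this is $\lesssim a_ja_{j'}J^2R^{3/10}$, while $(d_nd_{n+j+j'})^{1/2}\gtrsim R^{1/2}$. If $K<R^{3/5}$, it is $\lesssim a_ja_{j'}J^4R^{1/2}$. In that case (ii) and $D_{n+j}\le D_n+K$ give $D_n\ge R^{1/3}$, so $(d_nd_{n+j+j'})^{1/2}\gtrsim R^{2/3}$. Schur's test gives $\rel{[T,Z]}\lesssim R^{-1/8}$. Now use \eqref{conj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} for $\beta=\frac54$]
\emph{The transformed equation.} For a solution $u$ in $\mathcal B$, put $U=\Pi u$ and $v=G_U^{-1}u$. Then $\Pi v=U$. Writing $G=G_U$, and $G'[h]$ for its derivative with respect to $U$ in the direction $h$, we find $\partial_tv+\cA v+\mathcal N(v)=0$. Here
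\[
\mathcal N(v)=(G^{-1}\cA G-\cA)v+G^{-1}\big(B(u,u)-f+G'[Y]v\big),
\]
with $U=\Pi v$, $u=Gv$ and $Y=\Pi(f-\cA u-B(u,u))$.

Let $M$ be the matrix with entry $C|j|a_j$ from $n$ to $n+j$ when $|j|\le J$ and both modes are in the range of $\Sigma$, and with all other entries zero. By \eqref{phi} it dominates $Z_U$ entrywise for $U\in\Pi\cC(a)$. It is bounded for the norm $[\,\cdot\,]$, uniformly in $R$. Put $a^\sharp=e^Ma$, so that $a^\sharp_j=a_j$ for $|j|\le J$. Solutions in $\mathcal B$ have $v\in\cC(a^\sharp)$. Conversely, every $v\in\cC(a^\sharp)$ satisfies
\begin{equation}\label{box}
U\in\Pi\cC(a),\qquad\sum|n|^{4/3}|\hat u_n|\lesssim1,\qquad\|\Sigma v\|\lesssim R^{-4/3}.
\end{equation}

\emph{The estimate of $\mathcal N$.} For $v\in\cC(a^\sharp)$,
\[
D\mathcal N(v)h=\big(G^{-1}(\cA+\cL_u)G-\cA\big)h+E_1h+E_2\Pi h .
\]
Here $E_1h=G^{-1}\big(G'[Y]h+G'[DY(v)h]v\big)$, and $E_2$ collects the remaining terms, in which $G$, $G^{-1}$ or $G'$ is differentiated with respect to $U$.

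By \eqref{phi}, $\|Z_h\|\lesssim J^2\|h\|$, so each derivative of $G^{\pm1}$ costs a factor $J^2$. Also $\|Y\|+\|DY\|\lesssim J^3$. Hence $\|E_1\|\lesssim J^5$. The largest term of $E_2$ is the derivative of $G^{-1}\cA G$ applied to $\Sigma v$, which gives $\|E_2\|\lesssim R^{5/2}J^2R^{-4/3}$. Since $\|\Pi h\|\lesssim R^{-5/4}\|h\|_+$ and $\|\cdot\|_-\lesssim R^{-1/4}\|\cdot\|$, we obtain
\[
\rel{E_1}+\rel{E_2\Pi}\lesssim R^{-1/2}J^5+R^{-1/3}J^2 .
\]
In the first term of $D\mathcal N$, write $\cL_u=T+(\cL_U-T)+\cL_{u-U}$. By \eqref{bdd} and \eqref{LT}, $\rel{\cL_U-T}\lesssim R^{-1/2}$. By Lemma \ref{bilinear} and \eqref{box}, $\rel{\cL_{u-U}}\lesssim J^{-1/12}(\log R)^{1/2}$. Lemma \ref{gauge} now gives
\[
\rel{D\mathcal N(v)}\lesssim R^{-1/1200}e^{C\sqrt{\log R}}\longrightarrow0 .
\]
Since $\cC(a^\sharp)$ is convex, $F=\mathcal N\circ W_{a^\sharp}$ satisfies \eqref{small} with $\eta=o(1)$. For fixed $R$ it is globally Lipschitz from $\HH$ to $H^{-1}$, because $G-I$ takes values in the fixed finite-dimensional space $\Sigma\HH$. Lemma \ref{perron} gives a normally hyperbolic IM $\cM^\sharp$ for the semigroup $S^\sharp(t)$ of $\partial_tv+\cA v+F(v)=0$. It is the graph of a map $\Phi^\sharp$ with Lipschitz constant $o(1)$.

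\emph{Return to the original variables.} Let $\chi(\rho)$ equal $1$ for $\rho\le R^{-1}$, equal $0$ for $\rho\ge R^{-1/2}$, and be affine in $\log\rho$ in between. Define
\[
\Psi(v)=v+\chi(\|\Sigma v\|)\,\big(G_{W_a\Pi v}-I\big)v .
\]
Along any segment, the derivative of $\Psi$ is almost everywhere $(1-\chi)I+\chi G$, up to an error of relative size $O(1/\log R+J^2R^{-1/2})$. Since $Z$ is self-adjoint and bounded, $e^{-C}\le G\le e^C$. Hence, for large $R$,
\[
\|\Psi(v)-\Psi(v')\|\le C\|v-v'\|,\qquad(\Psi(v)-\Psi(v'),v-v')\ge c\|v-v'\|^2 .
\]
A strongly monotone Lipschitz map is a bi-Lipschitz bijection, so $\Psi$ is one. Since $\Phi^\sharp$ has Lipschitz constant $o(1)$, the map $p\mapsto P_N\Psi(p+\Phi^\sharp(p))$ is also strongly monotone and Lipschitz on $P_N\HH$. Therefore $\cM=\Psi(\cM^\sharp)$ is a Lipschitz graph over $P_N\HH$.

Put $\tilde S(t)=\Psi\circ S^\sharp(t)\circ\Psi^{-1}$. By \eqref{box}, $\Psi(v)=G_{\Pi v}v$ on $\cC(a^\sharp)$, so $\tilde S(t)=S(t)$ on $\mathcal B$. Condition (2) of Definition \ref{prep} holds because $\Psi-I$ takes values in $\Sigma\HH$. Finally, invariance, (a) and (b) are preserved by a bi-Lipschitz conjugacy.
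\end{proof}

\section{The proof of nonexistence}

Throughout this section $1\le\beta<\frac54$. The auxiliary notation of Section 3 is no longer in use, and $(x,y)$ denotes a point of $\mathbb T^2$.

\subsection{A necessary condition at an equilibrium}

Let $u_*$ be a smooth equilibrium, and let $L=\cA+B(u_*,\cdot)+B(\cdot,u_*)$. Then $L$ is sectorial with compact resolvent, and $S(t)$ is differentiable at $u_*$ with derivative $e^{-tL}$ (see \cite{Temam}; the proof is the same for $\beta>1$).

\begin{lemma}\label{necessary}
Suppose that a preparation has a normally hyperbolic IM over $P_N\HH$. Choose $\theta\in(\alpha',\alpha)$ which is not the real part of an eigenvalue of $L$. Let $\pi$ be the spectral projection of $L$ for the eigenvalues with real part less than $\theta$. Then $P_N:\pi\HH\to P_N\HH$ is an isomorphism.
\end{lemma}

\begin{proof}
We have $u_*\in\mathcal B$, so $u_*$ is fixed by $\tilde S(t)$, and $u_*\in\cM$ by (a). Choose $t_0$ such that $S(t_0)$ maps the unit ball around $u_*$ into $\mathcal B$. Applying $\tilde S(t)$ to the curves $S(t_0)(u_*+\epsilon h_0)$, and using its Lipschitz continuity, we get
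\begin{equation}\label{deriv}
\tilde S(t)(u_*+\epsilon h)=u_*+\epsilon e^{-tL}h+o(\epsilon)
\end{equation}
for $h$ in the range of $e^{-t_0L}$. This range is dense, as for any analytic semigroup. By Lipschitz continuity, \eqref{deriv} holds for all $h$, uniformly on compact sets.

Let $e\in\pi\HH$ and $h=e^{tL}e$, so that $\|h\|\lesssim e^{\theta t}\|e\|$. By (a) and \eqref{deriv},
\[
\dist(u_*+\epsilon e,\cM)\le C\epsilon e^{(\theta-\alpha)t}\|e\|+o(\epsilon).
\]
Let $\epsilon\to0$ and then $t\to\infty$. We obtain $\|Q_Ne\|\le\operatorname{Lip}(\Phi)\|P_Ne\|$, so $P_N$ is injective on $\pi\HH$.

Suppose that $\dim\pi\HH<N$. By the Borsuk-Ulam theorem, for each $\epsilon>0$ there are $u^\pm\in\cM$ with
\[
P_N(u^\pm-u_*)=\pm\epsilon p,\qquad\|p\|=1,\qquad\pi(u^+-u^-)=0 .
\]
By invariance and (b), $u^\pm$ are images under $\tilde S(1)$ of points within $O(\epsilon)$ of $u_*$. So $(u^\pm-u_*)/\epsilon$ is bounded in $H^{1/2}$, and converges in $\HH$ to some $h^\pm$ along a sequence $\epsilon\to0$. The vector $h=h^+-h^-$ is nonzero, and $\pi h=0$. By (b) and \eqref{deriv},
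\[
\|h\|\le Ce^{\alpha't}\|e^{-tL}h\|\lesssim e^{(\alpha'-\theta)t}\|h\|
\]
for all $t>0$, which is impossible.
\end{proof}

\subsection{The shear flow and a parity condition}

Put $b(j)=e^{-(\log j)^2}$ and define the smooth profile
\begin{equation}\label{profile}
V(y)=\sin y+\delta\sum_{j\ge3,\ j\text{ odd}}b(j)\sin jy .
\end{equation}
The equilibrium and the force are
\begin{equation}\label{force}
u_*=\big(\nu q^{2\beta-1}\Omega\,V(qy),\,0\big),\qquad f=\cA u_* .
\end{equation}
We will choose $\delta>0$ small, then $\Omega\ge1$ large, and then $q\in\mathbb N$ large.

On vorticities of the form $e^{iqkx}w(qy)$, with $k\in q^{-1}\mathbb N$ and $w$ of period $2\pi$, the operator $L$ acts as $\nu q^{2\beta}L_k$, where
\[
L_k=\Lambda^\beta+i\Omega k\,(V+V''\Lambda^{-1}),\qquad\Lambda=k^2+D^2,\qquad D=-i\partial_y .
\]
We study $L_k$ on $L^2(\mathbb T)$, with normalized measure, for all real $k>0$. We write $w_l$ for the Fourier coefficients of $w$. Since $V$ is odd, $L_k$ is \emph{real}, meaning that it has a real matrix in the basis $e^{ily}$. It commutes with the reflection $(\iota w)(y)=w(\pi-y)$.

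Let $T:H^{2\beta}\to L^2$ be real and invertible, with $T\Lambda^{-\beta}=cI+\text{compact}$ for some $c>0$. Let $\sigma(T)\in\{\pm1\}$ be the Leray-Schauder index of $c^{-1}T\Lambda^{-\beta}$. This index is multiplicative, and it is constant along continuous families of invertible operators. If $T-c\Lambda^\beta$ is bounded, then $T+t$ has index $1$ for large $t$. Considering $T(T+t)^{-1}$, we see that $\sigma(T)$ is $-1$ to the power of the number of negative eigenvalues of $T$, counted with algebraic multiplicity. Nonreal eigenvalues come in conjugate pairs, so we may equally count all eigenvalues with negative real part. We abbreviate
\[
\sigma(k,r)=\sigma(L_k-r^{2\beta}).
\]

\begin{lemma}\label{parity}
Suppose that a preparation of \eqref{HNSE} with the force \eqref{force} has a normally hyperbolic IM. Then there is $r>0$ such that $\sigma(k,r)$ is defined for all $k\in q^{-1}\mathbb N$, and:
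\begin{enumerate}
\item $\sigma(k,r)=1$ whenever $k>r+1/q$;
\item among any four consecutive elements of $q^{-1}\mathbb N$ below $r-1/q$, at least one has $\sigma(k,r)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the number $\theta$ of Lemma \ref{necessary} as $\nu(qr)^{2\beta}$. Let $\lambda=\lambda_N$, with $\lambda=0$ if $N=0$. Let $P_<$ and $P_\le$ project onto the modes with $|n|^2<\lambda$ and $|n|^2\le\lambda$. By Lemma \ref{necessary}, $P_\le$ is injective on $\pi\HH$, and $P_<$ maps $\pi\HH$ onto $P_<\HH$.

The projections $P_<$, $P_\le$ and $\pi$ commute with translations in $x$, and with translation by $2\pi/q$ in $y$. Consider a sector of modes with $n_1$ fixed and $n_2$ either arbitrary or restricted to $q\mathbb Z$. The number of eigenvalues of $L$ in this sector with real part below $\theta$ therefore lies between the numbers of its modes with $|n|^2<\lambda$ and with $|n|^2\le\lambda$.

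On the sector $n_1=0$ we have $L=\cA$, and the comparison gives $|qr-\sqrt\lambda|\le1$. Now take $n_1=qk$ and $n_2\in q\mathbb Z$. If $k>r+1/q$, both counts of modes are zero, which proves (1). If $k<r-1/q$ and $\lambda-n_1^2$ is not a square, the two counts are the same odd number. Among four consecutive integers $n_1$, the square $n_1^2$ takes the values $0,1,4$ modulo $8$. The numbers $\lambda,\lambda-1,\lambda-4$ cannot all be squares modulo $8$. This proves (2).
\end{proof}

We will show that every $r>0$ violates (1) or (2).

\subsection{The parity at bounded frequencies}

For small $\delta$, the function $g=V''/V$ is smooth, even and $\iota$-invariant, and
\[
g=-1-\delta\sum_{j\ge3,\ j\text{ odd}}(j^2-1)b(j)\frac{\sin jy}{\sin y}+O(\delta^2).
\]
Thus $D^2+g$ has one eigenvalue $-k_0^2$ near $-1$ and two eigenvalues near $0$, while all the others exceed $2$. Of the two near $0$, one has an $\iota$-even eigenfunction. It is exactly $0$, with eigenfunction $V$. The other has an $\iota$-odd eigenfunction and is negative. Indeed $\int_0^{2\pi}\cos^2y\,\frac{\sin jy}{\sin y}\,dy=2\pi$ for odd $j\ge3$, so the Rayleigh quotient of $\cos y$ is negative. Call this eigenvalue $-k_1^2$. For small $\delta$ we have $0<k_1<\frac14$ and $k_0>\frac34$.

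With $\Gamma=I+g\Lambda^{-1}$ we can write $L_k=\Lambda^\beta+i\Omega kV\Gamma$.

\begin{lemma}\label{low}
Let $r_0>0$. For all sufficiently large $\Omega$ and all $0\le r\le r_0$,
\[
\sigma(k,r)=-1\ \text{ for }k\in[\tfrac12,\tfrac34],\qquad\sigma(k,r)=1\ \text{ for }k\in[\tfrac{k_1}4,\tfrac{k_1}2].
\]
\end{lemma}

\begin{proof}
The operator $\Gamma$ is similar to $\Lambda^{-1/2}(k^2+D^2+g)\Lambda^{-1/2}$. So it is invertible on both intervals, with one negative eigenvalue on the first and two on the second. It suffices to show that
\[
(L_k-r^{2\beta})\Gamma^{-1}=\Lambda^\beta+i\Omega kV+Y,\qquad Y=-\Lambda^\beta g(\Lambda+g)^{-1}-r^{2\beta}\Gamma^{-1},
\]
is invertible with index $1$. The operator $Y$ is bounded from $H^{1/2}$ to $L^2$, uniformly in $k$ and $r$.

Suppose that $(\Lambda^\beta+i\Omega kV+tY)h=0$, with $\|h\|=1$ and $0\le t\le1$. The real part of the pairing with $h$ gives $\|h\|_{H^\beta}\lesssim1$. The equation then gives $\|Vh\|_{H^{-\beta}}\lesssim1/\Omega$. If this happened along a sequence $\Omega\to\infty$, compactness would give $h\ne0$ with $Vh=0$, which is impossible. So for large $\Omega$ we may deform $t$ to $0$. At $t=0$ the operator has positive real part, and its index is $1$.
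\end{proof}

\begin{lemma}\label{middle}
There is $k_2$, independent of $\Omega\ge1$, such that for $k\ge k_2$ the operator $L_k$ has no real eigenvalue $E\le k^{2\beta}$. In particular $\sigma(k,k)=1$.
\end{lemma}

\begin{proof}
Let $L_kw=Ew$ with $\|w\|=1$ and $E\le k^{2\beta}$. Put $\rho(l)=((k^2+l^2)^\beta-E)^{1/2}$, so that $\rho(D)^2w+i\Omega kV\Gamma w=0$. The real part of the pairing with $\Gamma w$ gives
\[
\|\rho(D)w\|\le\|\rho(D)g\Lambda^{-1}w\|.
\]
We have $\rho(l)\lesssim(1+|l-l'|)^\beta(\rho(l')+k^{\beta-1})$, and $g$ is smooth. So the right side is $\lesssim k^{-2}(\|\rho(D)w\|+k^{\beta-1})$. For large $k$ it follows that $\|\rho(D)w\|\lesssim k^{\beta-3}$.

Since $\rho(l)^2\ge k^{2\beta}-E+k^{2\beta-2}l^2$, we deduce that $\|w-w_0\|\lesssim k^{-2}$ and $k^{2\beta}-E\lesssim k^{2\beta-6}$. The latter gives $\|\rho(D)V\|\lesssim k^{\beta-1}$. Now pair the equation with $V$:
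\[
\Omega k\big(\|V\|^2-O(k^{-2})\big)\le\|\rho(D)w\|\,\|\rho(D)V\|\lesssim k^{2\beta-4}.
\]
This is impossible for large $k$.
\end{proof}

\subsection{The parity at high frequencies}

Fix $\gamma$ with $\frac12<\gamma<3-2\beta$. This is where we need $\beta<\frac54$.

\begin{proposition}\label{high}
Let $\delta>0$ be sufficiently small, depending only on $\beta$, and let $\Omega\ge1$. There is $r_1$ such that $\sigma(k,r)=1$ whenever $r\ge r_1$ and $r^\gamma\le\sqrt{r^2-k^2}\le2r^\gamma$.
\end{proposition}

Let $m$ be an integer nearest to $\sqrt{r^2-k^2}$. Put $d(l)=(k^2+l^2)^\beta$ and
\[
p(l)=\frac{d(l)-d(m)}{d'(m)},\qquad z=\frac{\Omega k}{d'(m)},\qquad\tau=(1+z)^{1/2}.
\]
Then
\begin{equation}\label{T}
T:=\frac{L_k-r^{2\beta}}{d'(m)}=p(D)+e+iz(V+V''\Lambda^{-1}),\qquad e\in[-1,1].
\end{equation}
We have $z\approx\Omega r^{3-2\beta-\gamma}$. So, as $r\to\infty$,
\[
m\to\infty,\qquad m=o(k),\qquad m^c\le z\le m\quad\text{for some }c>0 .
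\]
In this subsection constants depend only on $\beta$ and $\gamma$, and $o(1)$ refers to $r\to\infty$ with $\delta$ and $\Omega$ fixed.

The function $p$ is even and convex, with $p(m)=0$ and $p'(m)=1$. Direct differentiation gives
\begin{equation}\label{p1}
|p(l)|\gtrsim\big||l|-m\big|,\qquad|p'(l)|+m|p''(l)|\lesssim1+|p(l)|/m .
\end{equation}
Cauchy's estimates on discs of radius $c(k+|l|)$ give
\begin{equation}\label{p2}
|p^{(n)}(l)|\le n!\,C^nk^{2-n}/m\qquad(n\ge3).
\end{equation}

We compare $T$ with the model $T_0=p(D)+iz\sin y$. Let $X$ be $H^{2\beta}$ with the norm
\[
\|w\|_X=\|p(D)w\|+z\|w\sin y\|+\tau\|w\| .
\]
Let $a(y)$ be the positive multiple of $e^{z\cos y}$ with $\|a\|=1$, and put
\[
\phi=e^{-imy}a,\qquad\psi=e^{imy}a .
\]
The pairs $\phi,\iota\phi$ and $\psi,\iota\psi$ are orthonormal, and all four functions have real Fourier coefficients. We have $(-D-m+iz\sin y)\phi=0$ and $\|D^na\|\lesssim\tau^n$ for $n\le3$. Also
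\[
|p(l)+l+m|\lesssim|l+m|^2/m+|l+m|^3/m^2 .
\]
These facts and their reflections under $y\mapsto-y$ give
\begin{equation}\label{quasi}
\|T_0\phi\|+\|T_0^*\psi\|\lesssim m^{-1/2}\tau,\qquad\|\phi\|_X\lesssim\tau .
\end{equation}
The same bounds hold for $\iota\phi$ and $\iota\psi$. In \eqref{quasi} and in the next lemma, $z$ may be any number in $[0,m]$.

\begin{lemma}\label{grushin}
There is $\epsilon_0>0$ such that the following holds for large $m$ and $0\le\epsilon\le\epsilon_0$. Let $\|T_1-T_0\|_{X\to L^2}\le\epsilon$, and let $\phi_1,\phi_2,\psi_1,\psi_2$ be within $\epsilon$ of $\phi,\iota\phi,\psi,\iota\psi$ in $L^2$. Then the system
\begin{equation}\label{G}
T_1w-c_1\psi_1-c_2\psi_2=F,\qquad(w,\phi_1)=s_1,\qquad(w,\phi_2)=s_2
\end{equation}
has a unique solution $(w,c)\in X\times\mathbb C^2$, and $\|w\|_X+|c|\lesssim\|F\|+\tau|s|$. If $F=0$ and $s=(1,0)$, then
\begin{equation}\label{close}
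\|w-\phi\|_X+|c|\lesssim(\epsilon+m^{-1/2})\tau .
\end{equation}
\end{lemma}

\begin{proof}
We have $(T_0w)_l=p(l)w_l+\frac z2(w_{l-1}-w_{l+1})$. Therefore
\[
\|T_0w\|^2=\|p(D)w\|^2+z^2\|w\sin y\|^2+z\sum_l\big(p(l+1)-p(l)\big)\operatorname{Re}(w_l\bar w_{l+1}).
\]
By \eqref{p1} and $z\le m$, this gives
\begin{equation}\label{XL2}
\|w\|_X\lesssim\|T_0w\|+\tau\|w\| .
\end{equation}

We next claim that
\begin{equation}\label{codim}
\tau\|w\|\lesssim\|T_0w\|\qquad\text{if }w_m=w_{-m}=0 .
\end{equation}
Pair $T_0w$ with $\operatorname{sgn}(p(D))w$ and take the real part. The skew terms cancel, and we get
\[
\sum\big||l|-m\big||w_l|^2\lesssim\|T_0w\|\|w\| .
\]
This proves \eqref{codim} for bounded $z$. For large $z$, let $h=\lfloor\epsilon_1\sqrt z\rfloor$ with a small constant $\epsilon_1$. If $\big||l|-m\big|\le5h$, the equation gives
\[
|w_{l+1}-w_{l-1}|\lesssim z^{-1}\big(|(T_0w)_l|+h|w_l|\big).
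\]
For $\big||l|-m\big|\le h$, compare $w_l$ with $w_{l+4h}$ in steps of two. Summing over $l$, we obtain
\[
\|w\|^2\lesssim\sum_{||l|-m|>h}|w_l|^2+\frac{h^2}{z^2}\|T_0w\|^2+\frac{h^4}{z^2}\|w\|^2 .
\]
The last term is absorbed, and the sum is $\lesssim h^{-1}\|T_0w\|\|w\|$. This proves \eqref{codim}.

By \eqref{quasi} and \eqref{codim}, the plane spanned by $\phi,\iota\phi$ is a complement of the subspace $\{w_{\pm m}=0\}$. Let $w\perp\phi,\iota\phi$, and write $w=w'+w''$ with $w'$ in the subspace and $w''$ in the plane. Then $\|w'\|^2=\|w\|^2+\|w''\|^2$, so
\[
\|T_0w\|\ge c\tau\|w'\|-o(\tau)\|w''\|\gtrsim\tau\|w\| .
\]

Now consider \eqref{G} with $\epsilon=0$. The last estimate and \eqref{quasi} give $\tau\|w\|\lesssim\|T_0w\|+\tau|s|$. Pairing the equation with $\psi$ and $\iota\psi$ gives $|c|+\|T_0w\|\lesssim\|F\|+o(\tau)\|w\|$. With \eqref{XL2}, this is the asserted estimate. The system is Fredholm of index zero, so it is solvable. A Neumann series extends the result to small $\epsilon$. Finally, \eqref{close} follows by applying the estimate to $(w-\phi,c)$.
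\end{proof}

Since $|V-\sin y|\lesssim\delta|\sin y|$, the operator \eqref{T} satisfies $\|T-T_0\|_{X\to L^2}\le C\delta+o(1)$. So for small $\delta$ there is a unique solution of
\begin{equation}\label{eff}
Tw=c_1\psi+c_2\,\iota\psi,\qquad(w,\phi)=1,\qquad(w,\iota\phi)=0 .
\end{equation}
The numbers $c_1,c_2$ are real. Proposition \ref{high} follows from the next two lemmas.

\begin{lemma}\label{sign}
If $|c_1|>|c_2|$, then $T$ is invertible and $\sigma(T)=1$.
\end{lemma}

\begin{proof}
Put $\Theta w=(w,\phi)\psi+(w,\iota\phi)\iota\psi$. Since $T$ commutes with $\iota$, the map $s\mapsto c$ in \eqref{G}, with $F=0$ and unperturbed data, is the matrix
\[
\mathsf H=\begin{pmatrix}c_1&c_2\\c_2&c_1\end{pmatrix}.
\]
The operator $T+t\Theta$ is invertible exactly when $\mathsf H+t$ is. Both eigenvalues of $\mathsf H$ have the sign $\varsigma$ of $c_1$. So we can deform $T$ to $T+\varsigma\tau\Theta$ through invertible operators.

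Next, deform $T$ linearly to $T_0$, and then decrease $z$ to $0$, with $\tau$ and $\Theta$ varying accordingly. By \eqref{close}, the corresponding matrices satisfy $\|\mathsf H\|<\tau$ all along this path, so invertibility is kept. We arrive at $p(D)+\varsigma\Theta$, where $\Theta$ now interchanges $e^{imy}$ and $e^{-imy}$ and annihilates the other modes. This operator has $2m-1$ negative eigenvalues on the modes $|l|<m$, and one more on the modes $\pm m$. The total is even.
\end{proof}

\begin{lemma}\label{tunnel}
Let $\ell=(\log m)^2$. For small $\delta$ and large $r$,
\[
|c_2|\lesssim\tau e^{-2\ell},\qquad c_1\gtrsim\delta z\tau\,b(2m)\gtrsim\delta m^{-2}e^{-\ell}.
\]
In particular $|c_1|>|c_2|$.
\end{lemma}

\begin{proof}
\emph{Step 1: a weight in space.} Put $T_1=e^{-\ell\cos y}\,T\,e^{\ell\cos y}$. We claim that $\|T_1-T\|_{X\to L^2}=o(1)$. The potential $V$ is unchanged. The conjugate of $\Lambda^{-1}$ is $(k^2+(D+i\ell\sin y)^2)^{-1}$, which has norm $O(k^{-2})$, and $zk^{-2}\to0$. The conjugate of $p(D)$ is
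\[
\sum_{n\ge0}\frac{(-\ell)^n}{n!}\operatorname{ad}^n_{\cos y}p(D).
\]
The $n$-fold commutator is an average of operators, each of which is a shift composed with an $n$-th finite difference of $p$. By \eqref{p1}, the terms $n=1,2$ have norm $O(\ell^2/\tau)$ from $X$ to $L^2$. By \eqref{p2}, the terms $n\ge3$ have total norm $O(\ell^3/(km))$. This proves the claim.

The function $\tilde w=e^{\ell(1-\cos y)}w$ satisfies
\[
T_1\tilde w=c_1e^{\ell(1-\cos y)}\psi+\big(e^{2\ell}c_2\big)e^{-\ell(1+\cos y)}\iota\psi,
\]
\[
\big(\tilde w,e^{-\ell(1-\cos y)}\phi\big)=1,\qquad\big(\tilde w,e^{\ell(1+\cos y)}\iota\phi\big)=0 .
\]
The four weighted functions differ from $\psi,\iota\psi,\phi,\iota\phi$ by $O(\ell/z)$ in $L^2$. Lemma \ref{grushin} gives $e^{2\ell}|c_2|\lesssim\tau$.

\emph{Step 2: a weight in frequency.} Let $T^\flat$ be \eqref{T} with the sum in \eqref{profile} restricted to $j\le m$. Let $(w^\flat,c^\flat)$ solve \eqref{eff} for $T^\flat$. Put
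\[
\mu=\frac{3\ell}{4m},\qquad\vartheta(l)=\mu\min(|l+m|,n),\qquad n\ge2m .
\]
Then $\vartheta$ is bounded and $\mu$-Lipschitz, with $\vartheta(-m)=0$ and $\vartheta(m)=\frac32\ell$.

For $8\le j\le m$ we have $\mu j\le\frac34(\log j)^2$. So conjugation by $e^{\vartheta(D)}$ changes $T^\flat$ by an operator on $L^2$ of norm
\[
\lesssim z\sum_{j\le m}j^2b(j)(e^{\mu j}-1)\lesssim z\mu=o(\tau).
\]
The functions $e^{\pm\vartheta(D)}\phi$ and $e^{\pm\vartheta(D)}\iota\psi$ differ from $\phi$ and $\iota\psi$ by at most $\|(e^{\mu|D|}-1)a\|$. The same holds for $\psi$ and $\iota\phi$, with $\vartheta-\vartheta(m)$ in place of $\vartheta$. This error is small, because
\[
\|(e^{\mu|D|}-1)a\|^2\le2\big(\|e^{\mu D}a\|^2-1\big)\le2\big(e^{2z(\cosh\mu-1)}-1\big)=o(1).
\]
Apply \eqref{close} to the conjugated system, as in Step 1. Since $\sum_l(\tau+|p(l)|)^{-2}\lesssim\tau^{-1}$, the norm of $X$ controls $\tau^{1/2}\sum|w_l|$. Letting $n\to\infty$, we obtain
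\begin{equation}\label{flat}
|c_1^\flat|\lesssim\tau e^{-3\ell/2},\qquad\sum_l\big|e^{\mu|l+m|}w^\flat_l-\phi_l\big|\lesssim(\delta+o(1))\tau^{1/2}.
\end{equation}

The reflection $y\mapsto-y$ turns $T_0^*$ into $T_0$ and interchanges $\phi$ and $\psi$. So the same argument applies to the adjoint. It gives $w^*$ with $(T^\flat)^*w^*\in\operatorname{span}(\phi,\iota\phi)$, $(w^*,\psi)=1$, $(w^*,\iota\psi)=0$, and
\begin{equation}\label{star}
\sum_l\big|e^{\mu|l-m|}w^*_l-\psi_l\big|\lesssim(\delta+o(1))\tau^{1/2}.
\end{equation}

\emph{Step 3: the tail of the profile.} Put $E=T-T^\flat$, so that $\|E\|\lesssim m^4e^{-\ell}$. Since $w$ and $w^\flat$ satisfy the same constraints, $(T^\flat w,w^*)=(T^\flat w^\flat,w^*)=c_1^\flat$. Also $c_1=(Tw,w^*)$, and $\|w-w^\flat\|\lesssim\|E\|$ by Lemma \ref{grushin}. Hence
\begin{equation}\label{born}
c_1=c_1^\flat+(Ew^\flat,w^*)+O(m^8e^{-2\ell}).
\end{equation}

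The entry of $E$ from $l'$ to $l$ vanishes unless $j=l-l'$ is odd and $|j|>m$. In that case it equals
\[
\frac{z\delta}2\operatorname{sgn}(j)\,b(|j|)\Big(1-\frac{j^2}{k^2+l'^2}\Big).
\]
Put $\rho=|l-m|+|l'+m|$, so that $|j-2m|\le\rho$. Write the entry as $\frac{z\delta}2b(2m)e^{\mu\rho}Q_{ll'}$. For $|j|>m$ we have
\[
\frac{b(|j|)}{b(2m)}\le e^{C\rho(\log m)/m}\le e^{\mu\rho/2},\qquad1+\frac{j^2}{k^2}\lesssim e^{\mu\rho/2}.
\]
Therefore $|Q_{ll'}|\lesssim1$. Moreover, $Q_{ll'}=1+o(1)$ uniformly for odd $j$ and $\rho\le m^{3/4}$.

The Fourier coefficients of $a$ are positive, and their sum is $a(0)\approx\tau^{1/2}$. Their sum over $|l|>m^{3/4}/2$ is $\lesssim m^{-3/8}\|Da\|=o(\tau^{1/2})$. By \eqref{flat} and \eqref{star},
\[
(Ew^\flat,w^*)=\frac{z\delta}2\,b(2m)\Big(\sum_{l-l'\text{ odd}}a_la_{l'}+O\big((\delta+o(1))\tau\big)\Big).
\]
The sum equals $\frac12(a(0)^2-a(\pi)^2)\approx\tau$. For small $\delta$, this term is therefore $\gtrsim\delta z\tau\,b(2m)$. Since $b(2m)\gtrsim m^{-2}e^{-\ell}$, it dominates the other two terms in \eqref{born}.
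\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Fix $\delta$ small enough for the two preceding subsections, and take $k_2$ from Lemma \ref{middle}. Fix $\Omega$ by Lemma \ref{low} with $r_0=k_2+1$.

Take $r_1>r_0$ from Proposition \ref{high}. Since $\gamma>\frac12$, we may enlarge $r_1$ so that for $r\ge r_1$ the admissible $k$ in that proposition contain an interval of length $1$ inside $(0,r-1)$.

By Lemma \ref{middle} and compactness, there is $\epsilon\in(0,1)$ such that $\sigma(k,r)=1$ whenever $r_0\le r\le r_1$ and $r-\epsilon\le k\le r$. Finally choose an integer $q>\max(6/\epsilon,\,20/k_1)$, and define $f$ by \eqref{force}.

Suppose that some preparation has a normally hyperbolic IM, and let $r$ be given by Lemma \ref{parity}. If $r\le\frac14$, then any $k\in q^{-1}\mathbb N\cap[\frac12,\frac34]$ contradicts (1), by Lemma \ref{low}. Otherwise $\sigma(k,r)=1$ on
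\begin{itemize}
\item the interval $[k_1/4,k_1/2]$, if $\frac14<r\le r_0$;
\item the interval $[r-\epsilon,r]$, if $r_0\le r\le r_1$;
\item an interval of length $1$ in $(0,r-1)$, if $r\ge r_1$.
\end{itemize}
In each case the interval contains four consecutive elements of $q^{-1}\mathbb N$ below $r-1/q$. This contradicts (2).
\end{proof}

\section{Discussion}

The two theorems share one mechanism. Near the circle $|n|=R$, consider a line of lattice points $(k,l)$ with $k$ fixed and $|l|\approx m$. Transport by a shear couples neighboring modes with strength $R$, and dissipation separates them by $mR^{2\beta-2}$. The circle can be placed so that it crosses the outermost line at $m\approx R^{1/2}$, but no further from the axis. The largest ratio of coupling to separation is then $R^{5/2-2\beta}$. For $\beta>\frac54$ it tends to zero. At $\beta=\frac54$ it is bounded, and a bounded change of variables removes the coupling. For $\beta<\frac54$ it grows like a power of $R$, and then even the tail of a $C^\infty$ profile decides the parity of the eigenvalue count.

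For the NSE, Theorem \ref{thmB} shows that no argument producing a normally hyperbolic graph over the lowest Fourier modes can work for all smooth forces, whatever truncation is used. The equilibrium in the example is unstable by Lemma \ref{low}, so the attractor is not a point.

We have not settled the inertial manifold problem for $1\le\beta<\frac54$ in its weakest form. A Lipschitz IM without normal hyperbolicity may be tangent at $u_*$ to an invariant subspace that skips some slow eigenvalues, and then Lemma \ref{necessary} does not apply. Our force is also not analytic, and the proof uses this in an essential way. We do not know the threshold for analytic forces.

\end{document}
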